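\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Syn}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathsf X}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\title[Sofic shifts up to finite covers]{The Karoubi envelope classifies thick sofic shifts up to finite covers}
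\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse, up to finite covers, to the theorem of Costa and Steinberg that the Karoubi envelope of a shift is an invariant of flow equivalence. Call a sofic shift \emph{thick} if each non-zero idempotent of its syntactic semigroup is the image of two words that do not commute. We attach a canonical shift to every Karoubi envelope, and show that each thick sofic shift with that envelope is flow equivalent to a three-fold cover of it. In particular, every infinite irreducible shift of finite type is flow equivalent to a three-fold cover of the full $2$-shift. The degree three is optimal.

From this we obtain a complete classification of thick sofic shifts up to commensurability: two of them have flow equivalent finite covers if and only if their Karoubi envelopes have a common covering. We show that this condition is decidable. The thickness hypothesis cannot be omitted.
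\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two shifts are \emph{flow equivalent} when there is a homeomorphism between their mapping tori which carries oriented orbits to oriented orbits. For infinite irreducible shifts of finite type, Franks~\cite{Franks} proved that the invariants of Parry and Sullivan~\cite{PS} and of Bowen and Franks~\cite{BF} are complete. The reducible case was settled by Huang; see~\cite{Boyle,BH}. Beyond finite type, Boyle, Carlsen and Eilers~\cite{BCE,BCEG} classified the irreducible sofic shifts of point extension type.

An invariant of a different nature, defined for every shift $X$, was introduced by Costa and Steinberg~\cite{CS}. It is the equivalence class of a category $\KK(X)$, the Karoubi envelope of the syntactic semigroup of~$X$. They proved that, for sofic shifts, it determines every flow invariant which depends only on the syntactic semigroup. They also pointed out that it does not separate irreducible shifts of finite type. Their universality theorem compares $\KK(X)$ with other invariants, and it leaves a dynamical question unanswered: how are the flows of two shifts related when their Karoubi envelopes are equivalent?

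We show that the two flows then have a common finite cover, provided the shifts are \emph{thick}. This means that no non-zero idempotent of the syntactic semigroup is represented only by powers of a single word. Infinite irreducible shifts of finite type are thick, and every Karoubi envelope of a sofic shift is the envelope of a thick one. The even shift is not thick.

More precisely, each envelope $\C$ determines a shift $X_\C$, and every thick sofic shift with envelope $\C$ is flow equivalent to a three-fold cover of $X_\C$ (Theorem~\ref{t:three}). Thus all the information which the envelope misses can be placed in the monodromy of a cover with three sheets. For irreducible shifts of finite type the base is the full $2$-shift. The statement is then reminiscent of the theorem of Hilden and Montesinos~\cite{Hilden,Montesinos} on three-fold branched covers of the $3$-sphere, although our covers are unbranched.

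Say that two shifts are \emph{commensurable} if they have flow equivalent finite covers. We prove that thick sofic shifts are commensurable exactly when their envelopes have a common covering (Theorem~\ref{t:classification}), and that this can be decided (Theorem~\ref{t:decide}). So a question about one-dimensional compact spaces becomes a question about finite categories, of the kind that Leighton's theorem~\cite{Leighton} answers for finite graphs. We know of no earlier classification of symbolic flows up to commensurability. We do not classify the sofic shifts which are not thick. For them the condition on envelopes is necessary, but not sufficient (Example~\ref{e:even}).

The proofs present a sofic shift by a graph whose edges are labeled in its Karoubi envelope. We operate on the adjacency matrix by row and column moves. This method is due to Franks~\cite{Franks}, and was developed by Boyle~\cite{Boyle} over the integers and by Boyle and Sullivan~\cite{BS} over group rings; Proposition~\ref{p:stable} adapts it to finite categories. Lemma~\ref{l:loops} is a graph version of the reduction to local units in~\cite[Section~13]{CS}, proved here by an elimination process in the style of Lazard. Our coverings are a form of Tilson's derived category~\cite{Tilson}. The step which produces covers is the observation that there is an idempotent $3\times3$ integer matrix of rank one whose rows and columns all have sum zero.

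The paper is organized as follows. Sections~\ref{s:cat} and~\ref{s:sym} contain the preliminaries on categories and on symbolic dynamics. The main results are stated in Section~\ref{s:main}, and Section~\ref{s:ex} gives consequences and examples. In Section~\ref{s:graphs} we put thick shifts in a normal form. The main results are proved in Sections~\ref{s:three} and~\ref{s:class}.

\section{Categories with zero and their coverings}\label{s:cat}

\subsection{Categorical preliminaries}

In this paper a \emph{category} is a finite category with zero morphisms in which no identity is zero. We compose from left to right, so that $s\colon c\to d$ and $t\colon d\to d'$ give $st\colon c\to d'$. A functor $F$ is \emph{zero-reflecting} if $F(s)=0$ holds exactly when $s=0$. Equivalences are zero-reflecting. We write $\C\simeq\C'$ for equivalent categories.

Let $S$ be a finite semigroup with zero. Its \emph{Karoubi envelope} $\KK(S)$ has the non-zero idempotents of $S$ as objects. The morphisms from $e$ to $f$ are the triples $(e,s,f)$ with $s=esf$, and they are composed by multiplying the middle entries. The envelope in~\cite{CS} has one more object, namely $0$, and its arrows are drawn in the opposite direction. Neither difference affects which envelopes are equivalent.

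The same construction, applied to the non-zero idempotent endomorphisms of a category $\C$, gives a category $\Kar(\C)$ which contains $\C$ as a full subcategory. If $\C\simeq\KK(S)$ for some $S$, then this inclusion is an equivalence.

A category is \emph{separated} if, whenever $s\ne s'$ have the same source and the same target, there are morphisms $a,b$ such that exactly one of $asb$ and $as'b$ is zero.

\subsection{Coverings}

The symmetric group $\Sym(n)$ acts on the right of $[n]=\{1,\dots,n\}$.

\begin{Def}\label{d:covering}
A \emph{monodromy} of degree $n$ on a category $\C$ assigns to each non-zero morphism $s$ a non-empty set $\rho(s)\subseteq\Sym(n)$, in such a way that
\[
\rho(s)\rho(t)\subseteq\rho(st)\qquad\text{whenever }st\ne0.
\]
The category $\C^\rho$ has as objects the pairs $(c,i)$, with $c\in\Ob\C$ and $i\in[n]$. Its non-zero morphisms from $(c,i)$ to $(d,j)$ are the triples $(i,s,j)$ such that $s\colon c\to d$ is non-zero and $j\in i\rho(s)$. The product of $(i,s,j)$ and $(j,t,k)$ is $(i,st,k)$ if $st\neq0$, and is zero otherwise. A \emph{covering} of $\C$ is a category equivalent to some $\C^\rho$.
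\end{Def}

Each $\rho(1_c)$ is a subsemigroup of a finite group, hence a subgroup. So $\C^\rho$ has identities.

\begin{Lemma}\label{l:pullback}
Let $F\colon\C_1\to\C$ be an equivalence, and let $\rho$ be a monodromy on~$\C$. Then $\C_1^{\rho\circ F}\simeq\C^\rho$. In particular, equivalent categories have the same coverings.
\end{Lemma}

\begin{proof}
The functor $(c,i)\mapsto(F(c),i)$ is fully faithful. To see that it is essentially surjective, it is enough to show that $(i,s,j)$ is invertible when $s$ is. Take $g\in\rho(s)$ with $ig=j$, and take any $h\in\rho(s^{-1})$. If $gh$ has order $m$, then $g^{-1}=h(gh)^{m-1}\in\rho(s^{-1})$. Hence $(j,s^{-1},i)$ is a morphism.
\end{proof}

\section{Symbolic dynamics}\label{s:sym}

\subsection{Shifts and flow equivalence}

Our terminology is that of~\cite{LM}. Shifts are non-empty and have finite alphabets. A word that occurs in a point of $X$ is a \emph{block} of $X$. Two non-empty words $u,v$ are syntactically equivalent if, for all words $p,q$, the word $puq$ is a block exactly when $pvq$ is. The classes $[u]$ form the \emph{syntactic semigroup} $S(X)$, with a zero adjoined if every word is a block. Thus $[u]\neq0$ if and only if $u$ is a block. The shift $X$ is \emph{sofic} when $S(X)$ is finite. We put $\KK(X)=\KK(S(X))$.

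We write $X\sim Y$ for flow equivalence. This relation is generated by conjugacy and symbol expansion~\cite{PS,BCEI}. If a clopen subset of $X$ meets every forward orbit, then the first return map to that subset is flow equivalent to~$X$. We rely on the following result.

\begin{Thm}[{\cite[Theorem 4.2]{CS}}]\label{t:CS}
If $X\sim Y$, then $\KK(X)\simeq\KK(Y)$.
\end{Thm}

Two elementary facts will be used several times. First, for each finite semigroup there is an $N$ such that every sequence of $N$ elements contains consecutive terms whose product is idempotent~\cite{Pin}. Second, write $u^{+\infty}=uuu\cdots$ for a non-empty word $u$. Then non-empty words $u$ and $w$ commute if and only if they are powers of one word, if and only if $wu^{+\infty}=u^{+\infty}$.

\begin{Lemma}\label{l:separated}
If $X$ is sofic, then $\KK(X)$ is separated.
\end{Lemma}

\begin{proof}
Let $(e,s,f)\ne(e,s',f)$. After exchanging $s$ and $s'$ if necessary, there are $p,q$, each in $S(X)$ or empty, with $psq\ne0=ps'q$. A block representing $psq$ extends arbitrarily far on both sides, and long words have factors with idempotent image. So there are idempotents $e_1,f_1$, and elements $p_1,q_1$, with $e_1p_1psqq_1f_1\ne0$. The morphisms $(e_1,e_1p_1pe,e)$ and $(f,fqq_1f_1,f_1)$ separate $s$ from $s'$.
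\end{proof}

\subsection{Thick shifts}

\begin{Def}
A sofic shift $X$ is \emph{thick} if every non-zero idempotent of $S(X)$ is the image of two words that do not commute.
\end{Def}

Equivalently, whenever $[u]$ is a non-zero idempotent, there is a word $w$ with $[w]=[u]$ and $uw\ne wu$. An idempotent for which this fails singles out one periodic orbit of $X$. If $X$ is any sofic shift, then $X\times\{0,1\}^\ZZ$ is thick and has the same syntactic semigroup as $X$.

\begin{Lemma}\label{l:thick}
Thickness is an invariant of flow equivalence.
\end{Lemma}

\begin{proof}
Let $X$ be thick, and let $\varphi\colon X\to Y$ be a conjugacy such that $\varphi$ and $\varphi^{-1}$ have memory and anticipation at most $r$. Suppose that $[u']$ is a non-zero idempotent of $S(Y)$. The periodic point $u'^\infty$ lies in $Y$, and it is the image of a point $u^\infty$ with $|u|=|u'|$. Replacing $u$ and $u'$ by the same power, we may assume that $[u]$ is idempotent and $|u|\ge2r$. Choose $w$ with $[w]=[u]$ and $uw\ne wu$. Then
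\[
\varphi(\cdots uu\,.\,uwu\,uu\cdots)=\cdots u'u'\,.\,w'\,u'u'\cdots
\]
for a word $w'$ of length $|uwu|$. This point is not $u'^\infty$, so $u'w'u'$ does not commute with $u'$.

Consider a point $p\,u'^4\,q$ of $Y$. Under the factor $u'^4$, its preimage agrees with $u^4$ except in the first and last $r$ places. Replace the central $uu$ by the equivalent word $uwu$, and apply $\varphi$. The result is $p\,u'w'u'\,q$, which therefore lies in~$Y$. The same argument works in the reverse direction. Hence $[u'w'u']=[u'^4]=[u']$, and $Y$ is thick.

Now let $X'$ be the symbol expansion of $X$ defined by the homomorphism $\E$ that sends one letter $\alpha$ to $\alpha\diamond$ and fixes the others. Then $[u]=[w]$ if and only if $[\E(u)]=[\E(w)]$; see~\cite[Section 12.2]{CS}. Suppose that $X$ is thick and that $[u']$ is a non-zero idempotent of $S(X')$. As $u'^\infty\in X'$, we can write $u'=tz$ with $zt=\E(u)$, where $t$ is $\diamond$ or is empty. Take $n$ such that $[u^n]$ is idempotent, and take $w$ with $[w]=[u^n]$ and $uw\ne wu$. The word $t\E(w)z$ has image $[u'^{n+1}]=[u']$. It does not commute with $u'$, because
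\[
t\E(w)z\,u'^{+\infty}=t\E(wu^{+\infty})\ne t\E(u^{+\infty})=u'^{+\infty}.
\]
Conversely, suppose that $X'$ is thick and that $[u]$ is a non-zero idempotent of $S(X)$. Take $w'$ equivalent to $\E(u)$ and not commuting with it. Since $\E(u)w'\E(u)$ is a block, we have $w'=\E(w)$ for some $w$. Then $[w]=[u]$ and $uw\neq wu$.
\end{proof}

\subsection{Finite covers}

An \emph{$n$-fold cover} of $X$ is a shift $\widetilde X$ together with a factor map $\widetilde X\to X$ which is an $n$-sheeted covering of topological spaces. These covers correspond to the $n$-sheeted coverings of the mapping torus of $X$, which we do not require to be connected. Consequently, if $X\sim Y$, then each $n$-fold cover of $X$ is flow equivalent to an $n$-fold cover of $Y$. They should not be confused with the Krieger and Fischer covers.

\begin{Def}
Two shifts are \emph{commensurable} if a finite cover of one is flow equivalent to a finite cover of the other.
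\end{Def}

Fiber products show that this is an equivalence relation.

Let $X\subseteq A^\ZZ$, and let $g\colon A^+\to\Sym(n)$ be a homomorphism. The sequences $(i_k,x_k)_{k\in\ZZ}$ with $x\in X$ and $i_{k+1}=i_kg(x_k)$ form an $n$-fold cover $X^g$ of $X$. A finite covering of a compact totally disconnected space is a product. It follows that every finite cover of $X$ has the form $X^g$, up to conjugacy, once $X$ is replaced by a higher block presentation.

\begin{Lemma}\label{l:cover}
Let $X$ be sofic. The formula
\[
\rho_g(e,s,f)=\{g(u)\mid [u]=s\}
\]
defines a monodromy on $\KK(X)$. The shift $X^g$ is sofic, and $\KK(X^g)$ is isomorphic to $\KK(X)^{\rho_g}$. Moreover, $X^g$ is thick if and only if $X$ is.
\end{Lemma}

\begin{proof}
That $\rho_g$ is a monodromy is clear. A block of $X^g$ is determined by its first sheet $i$ and its underlying block $u$. It can be extended on both sides, and every extension of $u$ lifts. So its syntactic class determines, and is determined by, the triple $(i,[u],ig(u))$.

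Thus the non-zero elements of $S(X^g)$ are the triples $(i,s,j)$ with $s\ne0$ and $j=ig(u)$ for some word $u$ representing $s$. The non-zero idempotents are the triples $(i,e,i)$ with $e$ a non-zero idempotent. All of these occur, since $g$ is trivial on some power of any word. This gives the isomorphism.

Finally, two blocks which start and end on sheet $i$ commute if and only if their underlying words commute. Powers of non-commuting words do not commute, and the last statement follows.
\end{proof}

By Lemmas~\ref{l:thick} and~\ref{l:cover}, thickness is an invariant of commensurability.

\section{Statement of the main results}\label{s:main}

Our principal result is proved in Section~\ref{s:three}.

\begin{Thm}\label{t:three}
Let $\C$ be the Karoubi envelope of a sofic shift. There is a thick sofic shift $X_\C$, with $\KK(X_\C)\simeq\C$, such that every thick sofic shift $X$ with $\KK(X)\simeq\C$ is flow equivalent to a three-fold cover of $X_\C$.
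\end{Thm}

The shift $X_\C$ is given explicitly in Definition~\ref{d:XC}. Its flow equivalence class depends only on the equivalence class of $\C$. The fiber product of two three-fold covers of $X_\C$ is a three-fold cover of each of them. This gives the following converse to Theorem~\ref{t:CS}.

\begin{Cor}\label{c:three}
If $X$ and $Y$ are thick sofic shifts with $\KK(X)\simeq\KK(Y)$, then a three-fold cover of $X$ is flow equivalent to a three-fold cover of $Y$.\qed
\end{Cor}

A finite cover may change the Karoubi envelope. The next theorem says that such changes account for all commensurabilities.

\begin{Thm}\label{t:classification}
Let $X$ and $Y$ be sofic shifts. If $X$ and $Y$ are commensurable, then $\KK(X)$ and $\KK(Y)$ have a common covering. If $X$ and $Y$ are thick, then the converse holds.
\end{Thm}

\begin{Thm}\label{t:decide}
It is decidable whether a sofic shift, given by a finite labeled graph, is thick. It is decidable whether two thick sofic shifts are commensurable.
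\end{Thm}

Theorems~\ref{t:classification} and~\ref{t:decide} are proved in Section~\ref{s:class}.

\section{Shifts of finite type and other examples}\label{s:ex}

\subsection{Shifts of finite type}

In an edge shift, the syntactic class of a path is given by its two endpoints. The Karoubi envelope is therefore equivalent to the poset of irreducible components, regarded as a category with zero morphisms adjoined. The shift is thick exactly when none of these components is a single periodic orbit.

For a poset with one element, $X_\C$ is flow equivalent to the full $2$-shift (Remark~\ref{r:two}). So Theorem~\ref{t:three} and Corollary~\ref{c:three} have the following special cases.

\begin{Cor}\label{c:sft}
Every infinite irreducible shift of finite type is flow equivalent to a three-fold cover of the full $2$-shift. Two shifts of finite type whose irreducible components are all infinite, and whose posets of components are isomorphic, have flow equivalent three-fold covers.\qed
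\end{Cor}

\begin{Rmk}
The number three cannot be lowered in Theorem~\ref{t:three} or in Corollary~\ref{c:three}. Indeed, after recoding, a two-fold cover of the edge shift of a matrix $A$ is the edge shift of $\widetilde A=\left(\begin{smallmatrix}A_0&A_1\\A_1&A_0\end{smallmatrix}\right)$, where $A_0+A_1=A$. Then
\[
\det(I-\widetilde A)=\det(I-A)\det(I-A_0+A_1)\equiv\det(I-A)\pmod 2 .
\]
This determinant is a flow invariant~\cite{PS}. It is odd for the full $2$-shift and even for the full $3$-shift. So these two shifts have no flow equivalent covers of degree at most two.
\end{Rmk}

\subsection{Strictly sofic shifts}

For $n\geq2$, let $X_n\subseteq\{a,b,c\}^\ZZ$ consist of the sequences in which the number of letters between any two consecutive occurrences of $c$ is divisible by $n$. Put $\gamma=[a]=[b]$ and $e=[c]$. Then $\gamma$ is a unit of order $n$, and the other non-zero elements of $S(X_n)$ outside $\langle\gamma\rangle$ are the $\gamma^ie\gamma^j$. The product $e\gamma^ke$ is $e$ if $n$ divides $k$, and is $0$ otherwise. The shift $X_n$ is irreducible and thick. Every object of $\KK(X_n)$ is isomorphic to $1$ or to $e$.

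\begin{Example}
The shifts $X_n$ are pairwise incommensurable. To see this, let $z$ be an object of a category. To each non-zero morphism $s$ leaving $z$, associate the set of morphisms $t$ entering $z$ with $ts\ne0$. Let $\nu(z)$ be the number of sets obtained. Equivalences preserve $\nu$. Also $\nu(c,i)=\nu(c)$ in $\C^\rho$, because every non-zero morphism leaving or entering $c$ has a lift leaving or entering $(c,i)$. By Theorem~\ref{t:classification}, the set of values of $\nu$ is an invariant of commensurability. In $\KK(X_n)$ we have $\nu(1)=n+1$ and $\nu(e)=1$.
\end{Example}

\begin{Example}
Let $g$ send each of $a,b,c$ to the transposition in $\Sym(2)$. By Lemma~\ref{l:cover}, the objects of $\KK(X_2^g)$ have no non-trivial automorphisms, whereas the object $1$ of $\KK(X_2)$ has one. So commensurable thick shifts can have inequivalent envelopes.
\end{Example}

\begin{Example}\label{e:even}
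The even shift is obtained from $X_2$ by forbidding the letter~$b$. Its syntactic semigroup is isomorphic to $S(X_2)$. It is not thick, because its identity element is represented only by the even powers of $a$. Hence it is not commensurable with $X_2$. So the thickness hypothesis cannot be omitted from Theorem~\ref{t:three}, Corollary~\ref{c:three} or Theorem~\ref{t:classification}.
\end{Example}

\section{Graphs labeled by a category}\label{s:graphs}

\subsection{Graphs, matrices and moves}

Let $\C$ be a category. A \emph{$\C$-graph} $\Gamma$ is a finite directed multigraph in which each vertex $v$ is labeled by an object $c_v$, and each edge from $v$ to $w$ is labeled by a non-zero morphism $c_v\to c_w$. The label of a path is the product of the labels of its edges. The shift $\X(\Gamma)$ consists of the bi-infinite paths all of whose finite subpaths have non-zero label. If a construction produces an edge with label zero, that edge is discarded.

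We use matrices whose rows and columns are indexed by finite sets labeled by objects. The $(v,w)$ entry is an integer combination of non-zero morphisms $c_v\to c_w$, and multiplication is induced by composition. Such a matrix is \emph{positive} if, for all $v$ and $w$, every non-zero morphism $c_v\to c_w$ has a positive coefficient in the $(v,w)$ entry. Let $A(\Gamma)$ be the matrix whose $(v,w)$ entry is the sum of the labels of the edges from $v$ to $w$, and put
\[
B(\Gamma)=A(\Gamma)-I.
\]

An \emph{elementary matrix} is one of the form $I\pm sE_{vw}$, where $v\ne w$ and $sE_{vw}$ has the morphism $s$ in position $(v,w)$ and zeros elsewhere. We write $B\approx B'$ if, after a label-preserving identification of the index sets, $B'=UBU'$ with $U$ and $U'$ products of elementary matrices. We say that $B$ and $B'$ are \emph{stably equivalent} if $B\oplus(-I)\approx B'\oplus(-I')$ for some identity matrices $I$ and $I'$.

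The following moves do not change the flow equivalence class of $\X(\Gamma)$.

\begin{enumerate}[(M1)]
\item \emph{Change of category.} Apply a zero-reflecting functor to all labels.

\item \emph{Contraction.} Delete a vertex $v$ that has no loops, and add an edge $\ell t$ for each edge $\ell$ entering $v$ and each edge $t$ leaving $v$. An instance of the inverse move is to \emph{subdivide} an edge labeled $s_1s_2$ into edges labeled $s_1$ and $s_2$.

\item \emph{Row move.} Let $\ell$ be an edge from $v$ to $w\ne v$, with label $s$. Delete $\ell$, and add an edge $\ell t$ for each edge $t$ leaving $w$. This replaces $B(\Gamma)$ by $(I+sE_{vw})B(\Gamma)$. The dual \emph{column move} replaces it by $B(\Gamma)(I+sE_{vw})$.

\item \emph{Splitting.} Choose some of the edges leaving $v$, and transfer them to a new vertex $z$ with $c_z=c_v$. Then give each edge entering $v$ a copy entering $z$.

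\item \emph{Relabeling.} Suppose that $f$ is an idempotent at $c_v$ and that every edge leaving $v$ has a label $s$ with $fs=s$. Label $v$ by the object $f$ of $\Kar(\C)$, and multiply the labels of the edges entering $v$ by $f$ on the right.
\end{enumerate}

Indeed, (M1) and (M5) do not change the shift, and (M4) is an out-splitting, hence a conjugacy. In (M2) we pass to the return map to the times at which the path is not at $v$. In (M3) we pass to the return map to the times that do not immediately follow an occurrence of $\ell$.

Let us record the effect of (M4) on $B=B(\Gamma)$. Let $r$ be the row that counts the transferred edges, and let $\epsilon$ be the column with $1_{c_v}$ in position $v$ and zeros elsewhere. The new matrix is
\begin{equation}\label{eq:split}
\begin{pmatrix}B-\epsilon r&(B-\epsilon r)\epsilon+\epsilon\\ r&r\epsilon-1\end{pmatrix}
\approx
\begin{pmatrix}B-\epsilon r&\epsilon\\ r&-1\end{pmatrix}
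\approx B\oplus(-1_{c_v}).
\end{equation}
For the first equivalence, subtract column $v$ from column $z$. For the second, use the last row and column to clear $\epsilon$ and $r$.

\subsection{Ample graphs}

\begin{Lemma}\label{l:syntactic}
Suppose that each vertex of $\Gamma$ is the base of a cycle labeled by an identity. Then there is a category $\Syn(\Gamma)$ whose objects are the vertices, and whose non-zero morphisms from $v$ to $w$ are the non-zero elements of $S(\X(\Gamma))$ represented by paths from $v$ to $w$. We have $\KK(\X(\Gamma))\cong\Kar(\Syn(\Gamma))$.
\end{Lemma}

\begin{proof}
Any path can be extended on both sides by the given cycles. So the blocks of $\X(\Gamma)$ are exactly the non-empty paths with non-zero label. Equivalent blocks have the same endpoints, since they are extended by the same edges. The classes of the given cycles serve as identities. Finally, every non-zero idempotent of $S(\X(\Gamma))$ is represented by a cycle, and the last assertion follows.
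\end{proof}

\begin{Def}
A $\C$-graph $\Gamma$ is \emph{ample} if $B(\Gamma)$ is positive and every object of $\C$ labels at least two vertices.
\end{Def}

In an ample graph all row and column moves are available, and they preserve ampleness. Adding to each row another row with the same label increases all coefficients. So we can make the coefficients of $B(\Gamma)$ as large as we wish, without changing its $\approx$-class or the flow equivalence class of $\X(\Gamma)$.

\begin{Lemma}\label{l:ample}
Let $\C$ be equivalent to the Karoubi envelope of a sofic shift, and let $\Gamma$ be an ample $\C$-graph. Then $\X(\Gamma)$ is a thick sofic shift. The labeling induces an equivalence $\Syn(\Gamma)\to\C$, and $\KK(\X(\Gamma))\simeq\C$.
\end{Lemma}

\begin{proof}
Every non-zero morphism $c_v\to c_w$ labels an edge from $v$ to $w$, and $\C$ is separated by Lemma~\ref{l:separated}. So two blocks with the same endpoints are syntactically equivalent if and only if they have the same label. Hence $\X(\Gamma)$ is sofic and $\Syn(\Gamma)\to\C$ is an equivalence. By Lemma~\ref{l:syntactic}, we get $\KK(\X(\Gamma))\simeq\Kar(\C)\simeq\C$.

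A non-zero idempotent of $S(\X(\Gamma))$ is represented by a loop $\ell$. At the same vertex there is a loop $\ell'\ne\ell$ labeled by the identity. The words $\ell$ and $\ell\ell'$ are equivalent and do not commute.
\end{proof}

\subsection{A normal form for thick shifts}

We shall prove the following.

\begin{Prop}\label{p:normal}
Let $X$ be a thick sofic shift, and let $\C$ be a skeleton of $\KK(X)$. Then $X\sim\X(\Gamma)$ for some ample $\C$-graph $\Gamma$.
\end{Prop}

Call a loop or a cycle \emph{invertible} if its label is invertible. The first step does not need thickness.

\begin{Lemma}\label{l:loops}
Every sofic shift $X$ is flow equivalent to $\X(\Gamma)$ for some graph $\Gamma$, labeled by a category, in which every vertex has an invertible loop.
\end{Lemma}

\begin{proof}
We use the category $\KK(S(X)^1)$, where $S(X)^1$ is $S(X)$ with an identity adjoined. Start with one vertex, labeled $1$, and one loop labeled $[a]$ for each letter $a$. The shift of this graph is $X$.

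The \emph{size} of a vertex is the cardinality of the endomorphism monoid of its label. Call a vertex \emph{bad} if it has no invertible loop. We show that a bad vertex $v$ can be replaced by vertices of smaller size, while all other vertices keep their loops. Doing this repeatedly to a bad vertex of largest size proves the lemma.

Let $M$ be the endomorphism monoid of $c_v$. As $M$ is finite, its non-units form an ideal. If $f$ is a non-zero idempotent in this ideal, then a vertex labeled $f$ has size $|fMf|<|M|$. Choose $N$ such that every product of at least $N$ non-units lies in $MfM$ for some idempotent non-unit $f$. Choose $k\geq1$ such that $s^k$ is idempotent for all $s\in M$.

Let $\ell$ be a loop at $v$ with label $s$, and put $f=s^k$. We \emph{remove} $\ell$ as follows. Replace the edges leaving $v$ by the edges $\ell^jt$, where $0\le j<k$ and $t\ne\ell$ leaves $v$. If $f\ne0$, add also a vertex $u$ labeled $f$, together with:
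\begin{enumerate}
\item an edge from $v$ to $u$ labeled $f$;
\item a loop at $u$ labeled $fs$;
\item for each old edge $t\neq\ell$ leaving $v$, with label $s'$, an edge labeled $fs'$ from $u$ to the target of $t$.
\end{enumerate}
To see that the flow equivalence class is unchanged, count at each time the copies of $\ell$ which immediately precede it, and discard the times at which this number $j$ satisfies $0<j<k$. The paths of the new graph describe the return map to the remaining times, with $u$ standing for $j\ge k$. Corresponding subpaths have the same label, except that a subpath starting at $u$ has the label of the old subpath extended by $\ell^k$ on the left. So the conditions defining the two shifts correspond.

Give each original loop at $v$ weight $1$, and give a new loop $\ell^jt$ the sum of the weights of its factors. A loop of weight $m$ is labeled by a product of $m$ non-units. While there is a loop of weight less than $N$, remove one of least weight. Each removal lowers the number of loops of that weight and creates none of smaller weight. So the process stops.

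Now each loop at $v$ has a label $s_1fs_2$, with $f$ an idempotent non-unit. Subdivide it into edges labeled $s_1f$ and $fs_2$, through a new vertex labeled~$f$. Then $v$ has no loops, and we contract it.
\end{proof}

A \emph{first return cycle} at $v$ is a cycle based at $v$ which does not visit $v$ between its ends.

\begin{Lemma}\label{l:rich}
Let $\Gamma$ be a $\C$-graph with the following properties.
\begin{enumerate}[\rm(a)]
\item At each vertex there are an invertible loop and at least one other invertible first return cycle.
\item Each object labels a vertex, and, for all vertices $v$ and $w$, each non-zero morphism $c_v\to c_w$ labels a path from $v$ to $w$.
\end{enumerate}
Then $\X(\Gamma)\sim\X(\Gamma')$ for some ample $\C$-graph $\Gamma'$.
\end{Lemma}

\begin{proof}
Let $\ell$ be an edge from $v$ to $w\ne v$, and let $\lambda$ be an invertible loop at $w$ whose label has order $k$. Apply row moves to $\ell,\ell\lambda,\dots,\ell\lambda^{k-1}$ in turn. The resulting edge $\ell\lambda^k$ has the same label as $\ell$. So the net effect is only to add edges, namely the edges $\ell\lambda^jt$ with $0\le j<k$ and $t\ne\lambda$ leaving~$w$. Call this a \emph{compound move}. There is also a dual compound move.

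Let $\pi$ be a first return cycle at $v$ of length at least two. Choose an invertible loop $\lambda_w$ at each vertex $w$. After its first edge, $\pi$ factors into pieces $\lambda_w^jt$, with $w\ne v$ and $t\ne\lambda_w$. Compound moves absorb these pieces one after another, and so add a new loop at $v$ with the label of $\pi$. By~(a), we may therefore assume that each vertex has two invertible loops.

Split each vertex $v$, transferring one of these loops to a new vertex $v'$. Let $g'$ be the label of that loop, and $g$ the label of the other. Now $v$ has a loop and an edge to $v'$, both labeled $g$, while $v'$ has a loop and an edge to $v$, both labeled $g'$. As $g$ and $g'$ have finite order, there are paths labeled by the identity from $v$ to $v'$ and from $v'$ to $v$. Hence (b) still holds. The cycles of length two through $v$ and $v'$ are invertible, so we can again arrange that each vertex has two invertible loops.

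Let $\ell,t$ be consecutive edges whose labels have a non-zero product. We claim that an edge with the endpoints and label of $\ell t$ can be added, without losing any edge. If $\ell$ is not a loop, use a compound move with $\lambda\ne t$. If $t$ is not a loop, use the dual move. These two cases allow us to add edges $\iota\colon v\to v'$ and $\iota'\colon v'\to v$ labeled by the identity, for each pair $v,v'$. If $\ell$ and $t$ are both loops, say at $v$, add $\ell\iota$, then $\iota't$, and then their product. This proves the claim.

By the claim and~(b), we can add any number of edges with any non-zero label between any two vertices. This makes the graph ample.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:normal}]
Take $\Gamma_1$ as in Lemma~\ref{l:loops}. A power of an invertible loop is labeled by an identity, so Lemma~\ref{l:syntactic} applies. Put $\Syn=\Syn(\Gamma_1)$, and regard $\Gamma_1$ as an $\Syn$-graph, labeling each edge by its syntactic class. This does not change the shift, and the invertible loops remain invertible. Property~(b) of Lemma~\ref{l:rich} holds by the definition of $\Syn$.

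By Lemma~\ref{l:thick}, the shift $\X(\Gamma_1)$ is thick. So at each vertex there are two non-commuting cycles labeled by the identity. Factor them into first return cycles. These factors are invertible, because every factor of the identity in a finite monoid is a unit. They are not all equal, since the two cycles do not commute. Thus (a) holds. Lemma~\ref{l:rich} gives an ample $\Syn$-graph $\Gamma_2$, and we may assume that all coefficients of $B(\Gamma_2)$ are at least~$3$.

For each non-zero idempotent $f$ of $\Syn$ that is not an identity, choose a vertex $v$ of $\Gamma_2$ whose label is the source of $f$. Split $v$, transferring two loops labeled $f$ to a new vertex $z_f$, and relabel $z_f$ by the object $f$ using (M5). Then $z_f$ has two loops labeled by its identity, and there are edges labeled $f$ from $v$ to $z_f$ and from $z_f$ to $v$. Between the old vertices, every non-zero morphism still labels an edge. So the resulting $\Kar(\Syn)$-graph satisfies (a) and~(b). Lemma~\ref{l:rich} turns it into an ample $\Kar(\Syn)$-graph.

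By Lemma~\ref{l:syntactic} and Theorem~\ref{t:CS}, there is an equivalence $\Kar(\Syn)\to\C$. It is surjective on objects, because $\C$ is skeletal. Applying it to the labels gives an ample $\C$-graph.
\end{proof}

\section{Proof of Theorem~\ref{t:three}}\label{s:three}

\subsection{From matrices to flows}

\begin{Prop}\label{p:stable}
Let $\Gamma$ and $\Gamma'$ be ample $\C$-graphs. If $B(\Gamma)$ and $B(\Gamma')$ are stably equivalent, then $\X(\Gamma)\sim\X(\Gamma')$.
\end{Prop}

\begin{proof}
Write $B=B(\Gamma)$ and $B'=B(\Gamma')$. We may assume, whenever we need to, that all their coefficients are at least $3$. Split a vertex $v$, transferring two edges of each label to each target. By~\eqref{eq:split}, this gives an ample graph whose matrix is $\approx B\oplus(-1_{c_v})$. After doing this several times to both graphs, we may assume that they have the same labeled vertex set $V$, and that $B'=UBU'$ with $U$ and $U'$ products of elementary matrices.

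Put $O=\Ob\C$, with each object labeled by itself. For matrices $N$, $x$ and $y$, indexed respectively by $V\times V$, $V\times O$ and $O\times V$, let
\[
M(N;x,y)=\begin{pmatrix}N+xy&x\\ y&I\end{pmatrix}.
\]
Call $(N;x,y)$ \emph{admissible} if $x$, $y$ and $N+xy$ are positive. In that case $M(N;x,y)$ is the matrix $B(\Delta)$ of a $\C$-graph $\Delta$. Every $N$ belongs to an admissible triple, because a morphism $s\colon c\to d$ is the product $1_cs$ and we may take the coefficients of $x$ and $y$ to be large.

Let $(N;x,y)$ be admissible. A row move along an edge from $V$ to $O$ raises one coefficient of $x$ by one, and leaves $N$ and $y$ unchanged. All such moves are available, since $x$ is positive. Dually, column moves raise the coefficients of $y$. So two admissible triples $(N;x,y)$ and $(N;x',y')$ can both be moved to $(N;x+x',y+y')$. Hence the flow equivalence class of $\X(\Delta)$ depends only on~$N$. Denote it by $\langle N\rangle$.

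For $v\ne w$ in $V$, let $E=I+sE_{vw}$. The row and column moves along an edge from $v$ to $w$ labeled $s$ give the admissible triples $(EN;Ex,y)$ and $(NE;x,yE)$. Therefore
\begin{equation}\label{eq:class}
\langle N\rangle=\langle N'\rangle\qquad\text{whenever }N\approx N'.
\end{equation}

Next we identify the class of $\X(\Gamma)$. For each $c\in O$, choose $v_c\in V$ labeled $c$. Let $T$ be the $V\times O$ matrix with $1_c$ in position $(v_c,c)$ and zeros elsewhere, and let $T^*$ be its transpose. Split each $v_c$, transferring two loops labeled by the identity to a new vertex, which we index by $c$. The new matrix is
\[
\begin{pmatrix}B-2TT^*&(B-I)T\\ 2T^*&I\end{pmatrix}
=M\bigl(BD;\,(B-I)T,\,2T^*\bigr),\qquad D=I-2TT^*.
\]
Its two upper blocks are positive, but its lower left block $y=2T^*$ is not. We correct this by column moves along edges inside $V$. For each $c$, first use edges of all labels from $v_c$ to all $w\ne v_c$. Then use edges of all labels from a second vertex labeled $c$ to $v_c$. After these moves, row $c$ of $y$ is positive. The upper blocks remain positive, and $BD$ has been multiplied by elementary matrices. By~\eqref{eq:class}, the class of $\X(\Gamma)$ is $\langle BD\rangle$.

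In the same way, the class of $\X(\Gamma')$ is $\langle B'D\rangle$. The matrix $D$ is diagonal with entries $\pm1$, so $DU'D$ is a product of elementary matrices. Since $B'D=U(BD)(DU'D)$, the two classes coincide.
\end{proof}

\subsection{The canonical shift and its three-fold covers}

From now on, $\C$ is a skeleton of the Karoubi envelope of a sofic shift, and $O=\Ob\C$. Let $I_O$ be the identity matrix indexed by $O$.

Let $V$ be a labeled set in which every object occurs. For $N,x,y$ as above, and a matrix $z$ indexed by $O\times V$, put
\begin{equation}\label{eq:P}
P(N;x,y,z)=
\begin{pmatrix}I&0\\ z&I\end{pmatrix}
\begin{pmatrix}I&x\\ 0&I\end{pmatrix}
\begin{pmatrix}N&0\\ 0&I\end{pmatrix}
\begin{pmatrix}I&0\\ y&I\end{pmatrix}.
\end{equation}
The product of the last three factors is $M(N;x,y)$. So $P(N;x,y,z)$ is positive when $z$ is positive and $(N;x,y)$ is admissible. It is then the matrix of an ample graph. Clearly $P(N;x,y,z)\approx N\oplus I_O$. Taking $N=-I$, we see that the following definition is not vacuous.

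\begin{Def}\label{d:XC}
Let $X_\C=\X(\Gamma_0)$, where $\Gamma_0$ is an ample $\C$-graph such that $B(\Gamma_0)$ is stably equivalent to $I_O$.
\end{Def}

By Proposition~\ref{p:stable}, the flow equivalence class of $X_\C$ does not depend on the choice of $\Gamma_0$. By Lemma~\ref{l:ample}, the shift $X_\C$ is sofic and thick, and $\KK(X_\C)\simeq\C$.

\begin{Rmk}\label{r:two}
Suppose that $\C$ has one object and one non-zero morphism. Then $X_\C$ is the edge shift of a positive integer matrix $A$ such that $A-I$ is stably equivalent to the matrix $(1)$. Hence $\det(I-A)=-1$ and $I-A$ has trivial cokernel. Franks~\cite{Franks} proved that these two invariants classify the infinite irreducible shifts of finite type up to flow equivalence. So $X_\C$ is flow equivalent to the full $2$-shift.
\end{Rmk}

Call a $3\times3$ integer matrix \emph{semi-magic} if all its rows and columns have the same sum. Taking that sum is a ring homomorphism $\sigma$ from the semi-magic matrices to $\ZZ$. Now let $W$ be a labeled set, and consider a matrix over $\C$ indexed by $W\times[3]$. For $v,w\in W$, the coefficients of each non-zero morphism $c_v\to c_w$ form a $3\times3$ block. We call the matrix \emph{semi-magic} if all these blocks are. Applying $\sigma$ to each block gives a matrix indexed by $W$, and this operation preserves sums and products.

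\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $X$ be thick, with $\KK(X)\simeq\C$. By Proposition~\ref{p:normal}, we have $X\sim\X(\Gamma)$ for an ample $\C$-graph $\Gamma$. Put $N=B(\Gamma)\oplus I_O$, and let $V$ be the index set of $N$. Consider the semi-magic integer matrices
\[
F=\begin{pmatrix}1&0&-1\\-1&0&1\\0&0&0\end{pmatrix},
\qquad
J=\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},
\]
for which $\sigma(F)=0$ and $\sigma(J)=3$. Define
\[
\widetilde N=-I_V\otimes I_3+(N+I_V)\otimes F .
\]
Then $\widetilde N$ is semi-magic and $\sigma(\widetilde N)=-I_V$.

The matrix $F$ is idempotent and has rank one. So $\ZZ^3$ is the direct sum of its image and its kernel, and $F$ is conjugate to $\operatorname{diag}(1,0,0)$ by an element of $\mathrm{SL}_3(\ZZ)$. This group is generated by elementary matrices. Therefore
\begin{equation}\label{eq:hidden}
\widetilde N\approx N\oplus(-I_V)\oplus(-I_V).
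\end{equation}

Choose positive matrices $x$, $y$ and $z$, of the shapes used in~\eqref{eq:P}, with coefficients so large that $\widetilde N+(x\otimes J)(y\otimes J)$ is positive. Form the product~\eqref{eq:P} with $V\times[3]$ and $O\times[3]$ in place of $V$ and $O$:
\[
\widetilde B=P(\widetilde N;\,x\otimes J,\,y\otimes J,\,z\otimes J).
\]
This matrix is positive and semi-magic. Hence
\[
B_0=\sigma(\widetilde B)=P(-I_V;\,3x,\,3y,\,3z)
\]
is positive too. So $\widetilde B=B(\widetilde\Gamma)$ and $B_0=B(\Gamma_0)$ for ample $\C$-graphs $\widetilde\Gamma$ and $\Gamma_0$. As $B_0\approx(-I_V)\oplus I_O$, we have $\X(\Gamma_0)\sim X_\C$.

Suppose that $\Gamma_0$ has $m$ edges from $v$ to $w$ labeled $s$. The corresponding block of $A(\widetilde\Gamma)=\widetilde B+I$ is a non-negative integer matrix whose rows and columns have sum $m$. By K\H onig's theorem, it is a sum of $m$ permutation matrices. Assign these permutations to the $m$ edges. This defines a map $g$ from the edges of $\Gamma_0$ to $\Sym(3)$, and $\X(\widetilde\Gamma)$ is the three-fold cover $\X(\Gamma_0)^g$.

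It remains to compare $\widetilde\Gamma$ with $\Gamma$. By~\eqref{eq:P} and~\eqref{eq:hidden},
\[
\widetilde B\approx\widetilde N\oplus I_O^{\oplus3}
\approx B(\Gamma)\oplus I_O^{\oplus4}\oplus(-I_V)^{\oplus2}.
\]
Since $-I_2\in\mathrm{SL}_2(\ZZ)$ is a product of elementary matrices, we have $I_O^{\oplus4}\approx(-I_O)^{\oplus4}$. So $\widetilde B$ is stably equivalent to $B(\Gamma)$. Proposition~\ref{p:stable} gives $X\sim\X(\Gamma)\sim\X(\widetilde\Gamma)$. Thus $X$ is flow equivalent to a three-fold cover of $\X(\Gamma_0)$, and hence to a three-fold cover of $X_\C$.
\end{proof}

\section{Proofs of Theorems~\ref{t:classification} and~\ref{t:decide}}\label{s:class}

\subsection{The classification}

\begin{Lemma}\label{l:realize}
Let $X$ be a sofic shift. The Karoubi envelope of every finite cover of $X$ is a covering of $\KK(X)$. If $X$ is thick, then every covering of $\KK(X)$ is equivalent to the Karoubi envelope of a finite cover of $X$.
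\end{Lemma}

\begin{proof}
A finite cover of $X$ is conjugate to $X_1^g$, for a higher block presentation $X_1$ of $X$. So the first statement follows from Theorem~\ref{t:CS} and Lemmas~\ref{l:cover} and~\ref{l:pullback}.

Suppose that $X$ is thick. By Lemma~\ref{l:pullback}, it is enough to realize $\C^\rho$, where $\C$ is a skeleton of $\KK(X)$ and $\rho$ is a monodromy on $\C$, say of degree $n$. By Proposition~\ref{p:normal}, we have $X\sim\X(\Gamma)$ for an ample $\C$-graph $\Gamma$. We may assume that all coefficients of $B(\Gamma)$ are at least $n!$. Choose a map $g$ from the edges to $\Sym(n)$ which, for all $v$, $w$ and $s$, maps the edges from $v$ to $w$ labeled $s$ onto $\rho(s)$.

Then $g$ sends the paths from $v$ to $w$ with non-zero label $s$ exactly onto $\rho(s)$. In other words, the restriction of $\rho_g$ to $\Syn(\Gamma)$ is the pullback of $\rho$ along the equivalence $\Syn(\Gamma)\to\C$ of Lemma~\ref{l:ample}. The inclusion of $\Syn(\Gamma)$ in $\KK(\X(\Gamma))$ is an equivalence too. Lemmas~\ref{l:cover} and~\ref{l:pullback} now give $\KK(\X(\Gamma)^g)\simeq\C^\rho$. Finally, $\X(\Gamma)^g$ is flow equivalent to a finite cover of $X$, and we apply Theorem~\ref{t:CS}.
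\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classification}]
If $X$ and $Y$ have flow equivalent finite covers, then the envelope of either cover is a common covering, by Theorem~\ref{t:CS} and Lemma~\ref{l:realize}.

Conversely, suppose that $X$ and $Y$ are thick and that their envelopes have a common covering. By Lemma~\ref{l:realize}, there are finite covers $\widetilde X$ and $\widetilde Y$ with $\KK(\widetilde X)\simeq\KK(\widetilde Y)$. They are thick sofic shifts, by Lemmas~\ref{l:thick} and~\ref{l:cover}. By Corollary~\ref{c:three}, they have flow equivalent three-fold covers, and these are finite covers of $X$ and $Y$.
\end{proof}

\subsection{Balanced functors}

The degree of a common covering is not bounded in advance. To obtain an algorithm, we replace sheets by weights.

\begin{Def}\label{d:balanced}
A functor $p\colon\T\to\C$ is \emph{balanced} if it is faithful and zero-reflecting, and there is a positive real function $\omega$ on the objects and non-zero morphisms of $\T$ with the following properties.
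\begin{enumerate}
\item The objects over each object of $\C$ have total weight $1$.
\item Let $s\colon c\to d$ be non-zero. For each $z$ over $c$, the morphisms over $s$ which leave $z$ have total weight $\omega(z)$. For each $z'$ over $d$, the morphisms over $s$ which enter $z'$ have total weight $\omega(z')$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{l:balanced}
Two categories $\C$ and $\C'$ have a common covering if and only if there is a category $\T$ with balanced functors to both $\C$ and $\C'$.
\end{Lemma}

\begin{proof}
Let $p\colon\T\to\C$ be balanced. We show that $\T$ is a covering of $\C$. The conditions on $\omega$ are linear, with integer coefficients, so we may take $\omega$ to be rational. Let $n$ be a common denominator of its values. For each object $c$, choose a map $\kappa_c$ from $[n]$ to the objects over $c$ which takes each value $z$ exactly $n\omega(z)$ times.

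Let $s\colon c\to d$ be non-zero. Call $(i,j)$ \emph{allowed} for $s$ if there is a morphism $t\colon\kappa_c(i)\to\kappa_d(j)$ over $s$. This morphism is unique, as $p$ is faithful. Let $\rho(s)$ consist of the permutations $g$ such that every pair $(i,ig)$ is allowed. The matrix with entry
\[
\frac{\omega(t)}{n\,\omega(\kappa_c(i))\,\omega(\kappa_d(j))}
\]
at each allowed pair, and zeros elsewhere, is doubly stochastic. By Birkhoff's theorem it is a convex combination of permutation matrices. So $\rho(s)$ is non-empty, and $j\in i\rho(s)$ if and only if $(i,j)$ is allowed. Composition in $\T$ shows that $\rho$ is a monodromy. The maps $\kappa_c$ define an equivalence $\C^\rho\to\T$.

Conversely, suppose that $\C^\rho\simeq(\C')^{\rho'}$. If $\rho$ has degree $n$, then the projection $\C^\rho\to\C$ is balanced, with weights
\[
\omega(c,i)=\frac1n,\qquad
\omega(i,s,j)=\frac{|\{g\in\rho(s)\mid ig=j\}|}{n\,|\rho(s)|}.
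\]
The same holds for $\rho'$. By adding isomorphic copies of objects to a common skeleton, we obtain a category $\T$ with equivalences to $\C^\rho$ and $(\C')^{\rho'}$ that are surjective on objects.

It remains to note that composing such an equivalence $q$ with a balanced functor gives a balanced functor. Indeed, let $m(z)$ be the number of objects with the same image under $q$ as $z$. Give $z$ the weight $\omega(q(z))/m(z)$, and give $t\colon z\to z'$ the weight $\omega(q(t))/(m(z)m(z'))$.
\end{proof}

Let $|\C|$ denote the number of morphisms of $\C$.

\begin{Lemma}\label{l:bound}
If $\C$ and $\C'$ are separated, then the category $\T$ in Lemma~\ref{l:balanced} can be chosen with at most $|\C|\,|\C'|\,4^{|\C||\C'|}$ objects.
\end{Lemma}

\begin{proof}
Let $p\colon\T\to\C$ and $p'\colon\T\to\C'$ be balanced. For an object $z$ of $\T$, let $\In(z)$ be the set of pairs $(p(t),p'(t))$, where $t$ is a non-zero morphism entering $z$. Define $\Out(z)$ dually. The \emph{type} of $z$ is
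\[
\bigl(p(z),\,p'(z),\,\In(z),\,\Out(z)\bigr).
\]
The number of types is at most the stated bound. We shall make the types into the objects of a new category.

A \emph{chain} from a type $\tau$ to a type $\tau'$ is a sequence $t_1,\dots,t_m$ of non-zero morphisms of $\T$ such that the source of $t_1$ has type $\tau$, the target of $t_m$ has type $\tau'$, and the target of each $t_k$ has the same type as the source of $t_{k+1}$. Its \emph{value} is the pair
\[
(s,s')=\bigl(p(t_1)\cdots p(t_m),\;p'(t_1)\cdots p'(t_m)\bigr).
\]
We claim that either $s$ and $s'$ are both zero, or $(s,s')$ belongs to the set $\In$ of $\tau'$. This is clear for $m=1$. For the inductive step, suppose that the value of $t_1,\dots,t_{m-1}$ is not $(0,0)$. It then belongs to the set $\In$ of the source of~$t_m$. So it is $(p(u),p'(u))$ for some $u$ composable with $t_m$, and $(s,s')=(p(ut_m),p'(ut_m))$. The claim follows, since $p$ and $p'$ are zero-reflecting.

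Let $\overline\T$ have the types as objects. Its non-zero morphisms from $\tau$ to $\tau'$ are the values other than $(0,0)$ of the chains from $\tau$ to $\tau'$, composed coordinatewise. By the claim, the projections $\bar p\colon\overline\T\to\C$ and $\bar p'\colon\overline\T\to\C'$ are zero-reflecting functors. We show that $\bar p$ is balanced; the proof for $\bar p'$ is symmetric.

Suppose that $(s,s_1')$ and $(s,s_2')$ are distinct non-zero morphisms from $\tau$ to~$\tau'$. As $\C'$ is separated, there are $a'$ and $b'$ such that exactly one of $a's_1'b'$ and $a's_2'b'$ is zero. Since $p'$ is balanced, $a'$ lifts to a morphism $a$ entering an object of type $\tau$, and $b'$ lifts to a morphism $b$ leaving an object of type $\tau'$. For $i=1,2$, the pair $(p(a)\,s\,p(b),\,a's_i'b')$ is the value of a chain. By the claim, $a's_i'b'$ is zero if and only if $p(a)\,s\,p(b)$ is. This does not depend on $i$, a contradiction. So $\bar p$ is faithful.

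Let $\omega$ be a weight for $p$, and let $\bar\omega(\tau)$ be the total weight of the objects of type $\tau$. Then the first condition of Definition~\ref{d:balanced} holds. For a non-zero $s\colon c\to d$, an \emph{$s$-coupling} is a non-negative function $\mu(\tau,\tau')$, with $\tau$ over $c$ and $\tau'$ over $d$, whose two marginals are $\bar\omega$ and which vanishes unless $\overline\T$ has a morphism $\tau\to\tau'$ over $s$. One $s$-coupling $\mu_s$ is obtained by summing $\omega$ over the morphisms over $s$ with source of type $\tau$ and target of type $\tau'$. If $\mu$ is an $s_1$-coupling, $\mu'$ is an $s_2$-coupling and $s_1s_2\ne0$, then
\[
(\mu*\mu')(\tau,\tau'')=\sum_{\tau'}\frac{\mu(\tau,\tau')\,\mu'(\tau',\tau'')}{\bar\omega(\tau')}
\]
is an $s_1s_2$-coupling.

A morphism $\tau\to\tau'$ of $\overline\T$ over $s$ is the value of some chain $t_1,\dots,t_m$. The $s$-coupling $\mu_{p(t_1)}*\dots*\mu_{p(t_m)}$ is positive at $(\tau,\tau')$. Choose such a coupling for each morphism over $s$, and take their average. This assigns positive weights to all morphisms over $s$, and these weights satisfy the second condition of Definition~\ref{d:balanced}.
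\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decide}]
The semigroup $S(X)$ and the syntactic homomorphism can be computed from a presentation of $X$. For each non-zero idempotent $e$, pick a word representing $e$, and let $u$ be its primitive root. The words representing $e$ all commute if and only if they all lie in $u^+$. This is an inclusion of regular languages, so thickness is decidable.

Let $X$ and $Y$ be thick. Their envelopes are computable, and they are separated by Lemma~\ref{l:separated}. By Theorem~\ref{t:classification} and Lemmas~\ref{l:balanced} and~\ref{l:bound}, the shifts are commensurable if and only if some category with at most a computable number of objects has balanced functors to $\KK(X)$ and $\KK(Y)$. Faithfulness bounds the sizes of its hom-sets. So there are only finitely many categories and pairs of functors to examine. For each functor, the existence of a weight is the solvability of a finite system of linear equations with integer coefficients in positive unknowns, which is decidable.
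\end{proof}

\end{document}
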